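\documentclass{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\prf}{\noindent\underline{Proof:}\ }
\newcommand{\finprf}{\hfill\rule{5pt}{5pt}\medskip}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\title{Complete integrability of open boundary reductions\\ of the ABS quad equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Open boundary reductions are the mappings obtained by restricting an integrable quad equation to a strip with integrable boundary equations on its two sides. Caudrelier, van der Kamp and Zhang showed that they preserve the spectrum of a double-row monodromy matrix, and asked whether they are Liouville integrable. We prove that they are, for every equation in the Adler--Bobenko--Suris (ABS) list, every pair of integrable boundary equations admitting duals and every width $n\geq3$, with autonomous or general lattice parameters. We construct an invariant two-form, show that the spectral invariants are in involution, and determine exactly how many of them are independent. We also prove that the square of each mapping is a translation on a family of commutative algebraic groups. For H1 this explains a count of invariants observed for $n\le 7$. For Q1($\delta=0$) it produces an invariant which the monodromy matrix does not detect.
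\end{abstract}

\section{Introduction}

Periodic reductions of integrable partial difference equations are a standard source of integrable mappings. A monodromy matrix built from the Lax pair supplies their invariants \cite{PNC}. Liouville integrability \cite{Ves} requires three more things: an invariant symplectic structure, the involutivity of the invariants, and the independence of sufficiently many of them. These questions have been studied for periodic reductions in, for instance, \cite{CNP,TKQ,KT}.

The cylinder can be replaced by a strip once the boundary conditions are compatible with 3D consistency. The relevant criterion, boundary consistency, was introduced in \cite{CCZ}, and its solutions for the ABS list \cite{ABS} were classified by Sun and Zhang \cite{SZ}. Caudrelier, van der Kamp and Zhang \cite{CKZ} defined the resulting {\em open boundary reductions}. Their main theorem states that a double-row monodromy matrix of Sklyanin's type \cite{Skl} evolves by conjugation, up to a scalar, so that its trace generates invariants. They counted independent invariants in examples and left Liouville integrability open. Related results concern Toda chains with boundaries \cite{Sur,Zot} and the Poisson geometry of reflection maps \cite{LC}. We know of no earlier proof of complete integrability for open boundary reductions of arbitrary width.

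In this paper we give one, for all ABS equations and all the boundary equations to which the construction of \cite{CKZ} applies (Theorem~\ref{main}). In the principal case, which includes every such boundary equation for Q4, the answer is simple. Call an end of the strip {\em frozen} if its boundary equation does not involve the bulk field. If a strip with $n$ fields has $d$ frozen ends, then the $d$ frozen fields are Casimirs, and the trace provides exactly $\lfloor (n-d)/2\rfloor$ further independent invariants. These commute with respect to
\begin{equation}\label{omega}
\omega=\sum_{j=1}^{n-1}\frac{dx_j\wedge dx_{j+1}}{h(x_j,x_{j+1};\alpha_j)}\,,
\end{equation}
where $h$ is the edge biquadratic of the quad equation. The remaining boundary equations need a different two-form, which we obtain from a Miura transformation. In all cases the dynamics is linear on commutative algebraic groups.

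Several ingredients are known. The form \eqref{omega} comes from the Lagrangian structure of the ABS equations \cite{ABS,KT}. Two-layer B\"acklund transformations in the presence of a boundary appear in \cite{CCZ}, and the Weyl group action is that of reflection maps \cite{CCZ1}. The use of B\"acklund transformations indexed by the spectral curve follows \cite{KS,KV}. For the general principle that commuting algebraic families of maps generate algebraic groups, see \cite{CRX,RUS}.

The paper is organized as follows. Section~\ref{setting} sets up the reductions and states the main theorem. Section~\ref{lin} proves the linearisation. Sections~\ref{mob} and \ref{sing} prove Liouville integrability for the two classes of boundary equations. In Section~\ref{ex} we return to the examples of \cite{CKZ}, and Section~\ref{concl} lists what remains open.

\section{Boundary equations and open boundary reductions}\label{setting}

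We work over $\mathbb C$. Fields take values in $\PP^1$, and {\em general} means outside a proper Zariski closed subset. Lattice parameters are points of a smooth irreducible projective curve $\CC$ on which all coefficients are rational functions. It may be a finite cover of the usual parameter curve.

\subsection{Quad equations and Lax matrices}

Let $Q(x,y,v,w;\alpha,\lambda)=0$ be an ABS equation, with $\alpha$ on the edges $xy,vw$ and $\lambda$ on $xv,yw$. It is affine-linear in each field, ${\cal D}_4$-symmetric and 3D consistent. Moreover \cite{ABS},
\begin{equation}\label{disc}
Q_vQ_w-QQ_{vw}=k(\alpha,\lambda)\,h(x,y;\alpha)\,,\qquad Q(x,y,v,w;\alpha,\alpha)=\kappa(\alpha)(x-w)(y-v)\,.
\end{equation}
Here $h\neq0$ is a symmetric biquadratic, $\kappa\ne0$, and $k$ is antisymmetric with a simple zero on the diagonal. We write $h_{xy}$ for the value of $h$ on the edge $xy$. By symmetry, on $Q=0$,
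\begin{equation}\label{prod}
Q_vQ_w=kh_{xy}\,,\quad Q_xQ_y=kh_{vw}\,,\quad Q_yQ_w=-kh_{xv}\,,\quad Q_xQ_v=-kh_{yw}\,.
\end{equation}
We shall also use the nonzero one-form
\[
e=e(\alpha)\,d\alpha\,,\qquad e(\alpha)=-\kappa(\alpha)^{-2}\,\partial_\lambda k(\alpha,\lambda)\big|_{\lambda=\alpha}\,.
\]
Up to a constant it is $d\alpha$ for Q1, and $d\alpha/\alpha$ for H3 and Q3.

Solving $Q=0$ gives a M\"obius transformation $w=L(y,x;\alpha,\lambda)[v]$. Matrices are taken up to scalars unless a normalisation is specified. The polynomial representative of $L$ has determinant $\pm kh_{xy}$, and
\begin{equation}\label{rank1}
\text{$L(y,x;\alpha,\alpha)$ has rank one, with kernel $y$ and image $x$.}
\end{equation}
By 3D consistency, the two products of Lax matrices across a quadrilateral agree.

\subsection{Integrable boundary equations}

Let $\sigma:\alpha\mapsto\bar\alpha$ be an involution of $\CC$ with $k(\alpha,\bar\alpha)\not\equiv0$. This only excludes the involutions for which the equation to be folded, $Q(\,\cdot\,;\alpha,\bar\alpha)=0$, is reducible. We restate the setting of \cite[Section 2]{CKZ} in solved form.

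\begin{definition}\label{defb}
An {\bf integrable boundary equation} is a rational equation $z=f(x,y;\alpha)$, M\"obius in $x$, which is boundary consistent with $Q=0$ and has a {\bf dual} $c=K(x;\alpha)[y]$. The latter condition means that
\[
Q(x,y,c,z;\alpha,\bar\alpha)=0\,,\qquad x=f(z,y;\bar\alpha)\,,\qquad K(x;\bar\alpha)=K(x;\alpha)^{-1}\,.
\]
It is {\bf frozen} if $f$ does not depend on $y$. It is of {\bf M\"obius type} if it is frozen or if $K$ does not depend on $x$. Otherwise it is {\bf singular}.
\end{definition}

The last two terms are borrowed from \cite{SZ}. Boundary consistency is the fourth-order relation in \eqref{cox} below. We use two results of \cite[Sections 2.3 and 2.4]{CKZ}. The first is {\em duality}: the four values above also satisfy
\begin{equation}\label{dual}
x=f(z,c;\alpha)\,,\qquad z=f(x,c;\bar\alpha)\,,\qquad y=K(z;\alpha)[c]\,.
\end{equation}
The second is the boundary zero curvature condition
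\begin{equation}\label{bzc}
K(z;\nu)M(\nu)=M(\bar\nu)K(x;\nu)\,,\qquad M(\nu)=L(z,y;\bar\alpha,\nu)L(y,x;\alpha,\nu)\,.
\end{equation}

\subsection{The mappings and their invariants}

Fix two integrable boundary equations $(f_\pm,K_\pm)$ with the same $\sigma$. A state is a path $\bx=(x_1,\dots,x_n)$ with the parameter $\alpha_j$ on the edge $x_jx_{j+1}$. For $1<j<n$, the {\em move} $s_j$ replaces $x_j$ by the opposite vertex of the quadrilateral on $x_{j-1},x_j,x_{j+1}$, and exchanges $\alpha_{j-1}$ and $\alpha_j$. It is the identity if these parameters are equal. The move $s_1$ replaces $(x_1,\alpha_1)$ by $(f_-(x_1,x_2;\alpha_1),\bar\alpha_1)$, and $s_n$ acts in the same way at the other end. The moves are birational involutions, and non-adjacent moves commute. For $n\ge3$, 3D consistency and boundary consistency read
\begin{equation}\label{cox}
(s_js_{j+1})^3=1\quad(1<j<n-1)\,,\qquad (s_1s_2)^4=(s_{n-1}s_n)^4=1\,.
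\end{equation}
So the moves define an action of the affine Weyl group of type $C_{n-1}$.

We call the parameters {\em admissible} if each $\alpha_j$ belongs to $\{a_1,\bar a_1,\dots,a_m,\bar a_m\}$, where $(a_1,\dots,a_m)$ is a general point of $\CC^m$ for some $m\ge1$. Throughout, $\Phi$ denotes {\em any composition of moves which restores the parameters}. One time step in \cite{CKZ} consists of the odd moves followed by the even moves. Thus $\Phi$ can be the autonomous map of \cite{CKZ}, with parameters $a,\bar a,a,\dots$, or the $(n-1)$-st power of the non-autonomous map, with general parameters.

By applying moves we can put admissible parameters in {\em normal order}: no $\bar a_i$ occurs, and equal parameters form consecutive blocks. The stabiliser of a normally ordered vector is generated by the translations and by moves between equal parameters. Hence $\Phi$ is a product of commuting translations $\tau_j^{\pm1}$. Each $\tau_j$ is conjugate by moves to
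\[
\tau=s_1s_2\cdots s_{n-1}s_ns_{n-1}\cdots s_2\,,
\]
taken at a normally ordered vector. The map $\tau$ carries the first edge once around the strip.

With $L_j(\lambda)=L(x_{j+1},x_j;\alpha_j,\lambda)$ and $T=L_{n-1}\cdots L_1$, put
\begin{equation}\label{mono}
\T(\lambda)=K_-(x_1;\lambda)^{-1}\,T(\bar\lambda)^{-1}K_+(x_n;\lambda)\,T(\lambda)\,,\qquad
\Theta(\bx;\lambda)=\frac{(\tr\T)^2}{\det\T}\,.
\end{equation}
By the zero curvature conditions, $s_1$ conjugates $\T$ and the other moves leave it unchanged. So $\Theta$ is invariant. This is the projective form of the main theorem of \cite{CKZ}: up to a field-independent factor, $\Theta$ is the square of their generating function $\mathfrak t(\lambda)$.

\begin{definition}\label{defL}
A birational map of $(\PP^1)^n$ is {\bf Liouville integrable}, with $d$ Casimirs and $g$ degrees of freedom, if the following hold.
\begin{enumerate}
\item It has $d$ independent rational invariants whose general level sets carry an invariant closed rational two-form $\omega$ of rank $2g$.
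\item It has $g$ further rational invariants $I_i$ which are independent on these level sets and in involution: $dI_i=\iota_{X_i}\omega$ for vector fields $X_i$ with $\omega(X_i,X_j)=0$.
\end{enumerate}
\end{definition}

For $2g=n-d$ this is the usual notion for Poisson maps. Otherwise it is that notion after reduction by the kernel of $\omega$. Part (a) of the theorem integrates the motion along the kernel as well.

\begin{theorem}\label{main}
Consider any ABS equation, any two integrable boundary equations with the same $\sigma$, any $n\ge3$ and admissible parameters.
\begin{enumerate}
\item[(a)] There is a rational map $I$ on $(\PP^1)^n$, invariant under $\Phi^2$, whose general fibre is birational to a connected commutative algebraic group on which $\Phi^2$ acts by a translation. The function $\Theta$ is constant on the fibres.
\item[(b)] The map $\Phi$ is Liouville integrable, with $d\le2$ and $2g\ge n-3$. The invariants $\Theta(\bx;\lambda)$, $\lambda\in\CC$, are in involution, and exactly $g$ of them are independent on the level sets of the Casimirs.
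\item[(c)] Suppose that both boundary equations are of M\"obius type. Then $d$ is the number of frozen ends, the Casimirs are functions of the frozen fields, $\omega$ is given by \eqref{omega}, and $g=\lfloor(n-d)/2\rfloor$. The groups in (a) have dimension $g$ or $n-d-g$. In particular, for even $n-d$ they are the components of the Liouville level sets.
\end{enumerate}
\end{theorem}

\section{B\"acklund transformations and linearisation}\label{lin}

In this section $n\ge3$, and the parameters are in normal order with first block $\alpha_1=\dots=\alpha_r=a$.

\subsection{The spectral curve}

Let $\Sigma_\bx$ be the curve $\rho+\rho^{-1}+2=\Theta(\bx;\lambda)$. A general point $P=(\lambda,\rho)$ of it selects the fixed point of $\T(\lambda)$ with multiplier $\rho$. The point $P^*=(\lambda,\rho^{-1})$ selects the other one. The {\em polynomial representative} of $\T$ is obtained from polynomial Lax matrices, with adjugates in place of inverses. Its determinant vanishes to order exactly $r$ at $a$.

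\begin{lemma}\label{pole}
Let $\bx$ be general. (i) The polynomial representative of $\T(a)$ has rank one and nonzero trace, so $\Theta$ has a pole of order $r$ at $a$. (ii) The curve $\Sigma_\bx$ is irreducible.
\end{lemma}

\prf (i) By \eqref{rank1}, $L_r(a)\cdots L_1(a)$ has kernel $x_2$ and image $x_r$. The other factors of $\T(a)$ are invertible. So $\T(a)$ has kernel $x_2$, and its image $v_1$ is determined by
\begin{equation}\label{limit}
\begin{gathered}
v_{j+1}=x_j\quad(j\le r)\,,\qquad v_{j+1}=L_j(a)[v_j]\quad(j>r)\,,\\
c_n=K_+(x_n;a)[v_n]\,,\qquad c_{j+1}=L_j(\bar a)[c_j]\,,\qquad c_1=K_-(x_1;a)[v_1]\,.
\end{gathered}
\end{equation}
We must show that $v_1\neq x_2$. If $v_1=x_2$, then $c_2=f_-(x_1,x_2;a)$ by Definition~\ref{defb}. For $r\ge2$ this is impossible, since $c_2$ does not depend on $x_1$. For $r=1$ we have $c_2=U(a)[x_1]$, where
\[
U(\lambda)=T'(\bar\lambda)^{-1}K_+(x_n;\lambda)T'(\lambda)\,,\qquad T'=L_{n-1}\cdots L_2\,.
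\]
As $a$ is general and independent of the other parameters, we would get $U(\lambda)=f_-(\,\cdot\,,x_2;\lambda)$ for all $\lambda$. But at $\lambda=\alpha_2$ the left-hand side has rank one, while the right-hand side is invertible.

(ii) Suppose first that all parameters equal $a$. Let $\bx^0$ be general subject to $x_3=x_1$, so that $\T(a)=0$ at $\bx^0$. Choose a disc around $a$ in which $\det\T$ vanishes only at $a$, for all $\bx$ near $\bx^0$. Suppose that, along a sequence of general states tending to $\bx^0$, all zeros of $(\tr\T)^2-4\det\T$ in the disc have even order. Then both eigenvalues are holomorphic in the disc, and by (i) one of them has no zeros there. A subsequence of these functions converges to an eigenvalue of $\T$ at $\bx^0$. The limit vanishes at $a$ but not identically, contradicting Hurwitz's theorem.

So the discriminant has a zero of odd order for some general state. This persists under small changes of the fields and of the parameters. Hence the discriminant is not a square for general $\bx$ and normally ordered admissible parameters. \finprf

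\subsection{B\"acklund transformations on the strip}

For arbitrary $\lambda$ and $v_1$, define $v_j,c_j$ and $\tilde x_j$ by
\begin{equation}\label{BT}
v_{j+1}=L_j(\lambda)[v_j]\,,\quad c_1=K_-(x_1;\lambda)[v_1]\,,\quad c_{j+1}=L_j(\bar\lambda)[c_j]\,,\quad Q(x_j,v_j,c_j,\tilde x_j;\lambda,\bar\lambda)=0\,.
\end{equation}
Then $\tilde x_1=f_-(x_1,v_1;\lambda)$. By 3D consistency, $Q=0$ also holds on the quadrilaterals joining $\tilde x_j\tilde x_{j+1}$ to $v_jv_{j+1}$ and to $c_jc_{j+1}$. Thus $\tilde\bx$ is produced by moves on a longer path:
\begin{equation}\label{b}
b:\ (x_1,\dots,x_n,v_n)\to(x_1,v_1,\dots,v_n)\to(\tilde x_1,v_1,\dots,v_n)\to(\tilde x_1,\dots,\tilde x_n,v_n)\,.
\end{equation}
If $v_1$ is the fixed point selected by $P\in\Sigma_\bx$, we write $\tilde\bx=B_P\bx$. By Lemma~\ref{pole}, the pairs $(\bx,P)$ form an irreducible variety $Z$. The image of $\T(a)$ is a simple eigenline, and so defines a point $P_a$ above $a$.

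\begin{lemma}\label{back}
Let $\bx$ and $P,P'\in\Sigma_\bx$ be general.
\begin{enumerate}
\item[(i)] The map $B$ is regular at $(\bx,P_a)$, and $B_{P_a}\bx=\tau\bx$.
\item[(ii)] $B_P$ preserves $\Theta$, and $B_{P^*}B_P\bx=\bx$.
\item[(iii)] $B_P$ commutes with $B_{P'}$ and intertwines the moves.
\end{enumerate}
\end{lemma}

\prf (i) At $P_a$ no $v_j$ lies in the kernel of $L_j(a)$. So $v_j$ and $c_j$ are regular there and take the values \eqref{limit}. The moves $s_2,\dots,s_{n-1}$ turn $\bx$ into $(v_2,\dots,v_n,x_n)$. For $j\ge2$, the pair $(v_j,x_j)$ is an edge of an intermediate path. It is therefore general, and $\tilde x_j$ is regular. The move $s_n$ replaces $x_n$ by $\tilde x_n$, and $s_{n-1},\dots,s_2$ then give $(x_1,\tilde x_2,\dots,\tilde x_n)$.

Since $v_2=x_1$, we have $\tilde x_2=c_1$. So $(x_1,c_1)$ and $(x_1,v_1)$ are general pairs. By \eqref{dual}, the last move $s_1$ gives $f_-(x_1,c_1;\bar a)=\tilde x_1$. This proves (i). It also shows that $(\tilde\bx,\lambda)$ and each triple $(x_j,v_j,\lambda)$ are general when $(\bx,P)$ is general in $Z$.

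(ii) The fixed point condition says that $c_n=K_+(x_n;\lambda)[v_n]$, so $\tilde x_n=f_+(x_n,v_n;\lambda)$. Put
\[
M_j(\nu)=L(\tilde x_j,v_j;\bar\lambda,\nu)L(v_j,x_j;\lambda,\nu)\,.
\]
Then $\tilde T M_1=M_nT$, and \eqref{bzc} at both ends gives $\tilde\T(\nu)M_1(\nu)=M_1(\nu)\T(\nu)$. Hence $\Theta$ is preserved.

At $\nu=\lambda$, the matrix $M_1$ has rank one, with kernel $v_1$ and image $c_1$. So $c_1$ is a fixed point of $\tilde\T(\lambda)$. Its eigenvalue is that of $\T(\lambda)$ on the quotient by the line $v_1$, so it is the fixed point selected by $P^*$. By \eqref{dual}, the construction \eqref{BT} applied to $(\tilde\bx,\lambda,c_1)$ exchanges $v_j$ with $c_j$ and returns $\bx$.

(iii) Consider the finite Weyl group generated by the left boundary move and the bulk moves of the longer path. In it, $b$ is the sign change of the last coordinate. It commutes with $s_1,\dots,s_{n-1}$, which fix $v_n$ and $T\T T^{-1}$. Hence these moves intertwine $B_P$. On $Z$ the construction is symmetric under reversal of the path, so the same holds for $s_n$.

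Next take a path $(\bx,v_n,w_n)$ whose last two parameters are $\lambda,\lambda'$. Let $s$ be the bulk move at $v_n$, which replaces $v_n$ by $v_n'$, say. The sign changes $b$ and $sbs$ commute. Written out, this says that applying \eqref{BT} with $(\lambda,v_1)$ and then with $(\lambda',M_1(\lambda')[v_1'])$ is symmetric in $(\lambda,v_1)$ and $(\lambda',v_1')$. This is an identity of rational maps. By (i) and (ii), both compositions are regular when $v_1,v_1'$ are selected by general $P,P'$. Moreover $M_1(\lambda')$ preserves multipliers. Hence $B_{P'}B_P=B_PB_{P'}$. \finprf

\subsection{Proof of Theorem~\ref{main}(a)}

For general $\bx$, let $O_l(\bx)$ be the closure of the set of points $B_{P_1}\cdots B_{P_{2l}}\bx$, where the $P_i\in\Sigma_\bx$ are general. It is irreducible by Lemma~\ref{pole}, and it contains $O_{l-1}(\bx)$ by Lemma~\ref{back}(ii). The sequence is constant once two consecutive terms agree, so it stabilises at $O(\bx)=O_n(\bx)$.

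For general $\by\in O(\bx)$ we have $O(\by)\subset O_{2n}(\bx)=O(\bx)$, and the dimensions agree. Hence the varieties $O(\bx)$ are the general fibres of the rational map $I$ which sends $\bx$ to the Chow point of $O(\bx)$. The function $\Theta$ is constant on them.

Fix a general fibre $O=O(\bx)$. For general $\mathbf p\in\Sigma_\bx^{2n}$, the maps $B_{\mathbf p}=B_{P_1}\cdots B_{P_{2n}}$ are commuting birational maps of $O$, and $\mathbf p\mapsto B_{\mathbf p}\bx$ is dominant. If $B_{\mathbf p}\bx=B_{\mathbf p'}\bx$, then by commutativity $B_{\mathbf p}$ and $B_{\mathbf p'}$ agree at all general points $B_{\mathbf q}\bx$. So they coincide on $O$. Therefore
\[
(B_{\mathbf p}\bx)*\by=B_{\mathbf p}\by
\]
defines a rational map $O\times O\to O$. It is commutative, and its translations are birational. It is associative, since $B_{\mathbf p}B_{\mathbf q}\bx=B_{\mathbf r}\bx$ implies $B_{\mathbf p}B_{\mathbf q}=B_{\mathbf r}$ by the same argument. By Weil's theorem \cite{Weil}, a variety with such a law is birational to an algebraic group, which here is connected and commutative.

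Letting $P,P'\to P_a$ in $I\circ B_PB_{P'}=I$ gives $I\circ\tau^2=I$. After conjugation by moves, the same holds for each $\tau_j^2$, and hence for $\Phi^2$. Finally, $\Phi^2$ commutes with all $B_{\mathbf p}$, that is, with the translations of the group. So it is itself a translation. \finprf

\section{Liouville integrability for boundary equations of M\"obius type}\label{mob}

In this section, invertible matrices are locally normalised to have determinant one. We identify $sl_2$ with the quadratic vector fields on $\PP^1$.

\subsection{Differential identities in the bulk and on the boundary}

Put $H(x;\nu)=h(x,v;\nu)\,\partial_v$. For $L=L(y,x;\alpha,\nu)$, the relations \eqref{prod} give $w_x=h_{yw}/h_{xy}$ and $w_y/w_v=-h_{xv}/h_{xy}$. Consequently
\begin{equation}\label{dL}
L^{-1}dL=\frac{L^{-1}H(y)L\,dx-H(x)\,dy}{h_{xy}}\,,\qquad
L^{-1}H(y)L=\frac{Q_xQ_w-QQ_{xw}}{k(\alpha,\nu)}\,\partial_v\,.
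\end{equation}
The last expression is a polynomial of degree at most two in $y$. By \eqref{disc}, its polar part at $\nu=\alpha$ is
\begin{equation}\label{polar}
\frac{(y-v)^2}{e(\alpha)(\nu-\alpha)}\,\partial_v\,.
\end{equation}
Given a solution and a base vertex, let $\Psi_u(\nu)$ be the product of Lax matrices along a path to the vertex $u$. Put $H_u=\Psi_u^{-1}H(u)\Psi_u$. By \eqref{dL},
\begin{equation}\label{dPsi}
\Psi_u^{-1}d\Psi_u=\sum_{\text{edges }x\to y\text{ of the path}}\frac{H_y\,dx-H_x\,dy}{h_{xy}}\,.
\end{equation}

\begin{lemma}\label{bulk}
Put $\omega_{xy}=dx\wedge dy/h_{xy}$. On $Q(x,y,v,w)=0$,
\[
\omega_{xy}+\omega_{yw}=\omega_{xv}+\omega_{vw}\,,\qquad Q_xH_x+Q_yH_y+Q_vH_v+Q_wH_w=0\,.
\]
\end{lemma}

\prf By \eqref{prod}, the two sides of the first identity differ by a multiple of $(Q_xdx+Q_wdw)\wedge(Q_ydy+Q_vdv)$. This vanishes since $dQ=0$. For the second identity, equate the sums \eqref{dPsi} for the two paths from $x$ to $w$, and evaluate them on the tangent vector $Q_w\partial_v-Q_v\partial_w$. This gives
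\[
\frac{Q_vH_y}{h_{yw}}=-\frac{Q_wH_x}{h_{xv}}+\frac{Q_wH_w+Q_vH_v}{h_{vw}}\,.
\]
Multiply by $h_{vw}$ and use \eqref{prod}. \finprf

Now consider the quadrilateral $(x,y,c,z)$ of Definition~\ref{defb}, with base vertex $x$. Put
\[
D(x;\nu)=H(x;\nu)-K(x;\nu)^{-1}H(x;\bar\nu)K(x;\nu)\,,\qquad D_u=H_u(\nu)-K(x;\nu)^{-1}H_u(\bar\nu)K(x;\nu)\,.
\]
Then $D_x=D(x;\nu)$, and $D_z=M^{-1}D(z;\nu)M$ by \eqref{bzc}. Differentiating \eqref{bzc} and using \eqref{dPsi}, we get
\begin{equation}\label{dK}
\frac{D_y\,dx-D_x\,dy}{h_{xy}}+\frac{D_z\,dy-D_y\,dz}{h_{yz}}=K(x)^{-1}dK(x)-M^{-1}K(z)^{-1}dK(z)\,M\,.
\end{equation}

\begin{lemma}\label{bdry}
Consider an integrable boundary equation of M\"obius type.
\begin{enumerate}
\item[(i)] If it is frozen, then $f$ is a M\"obius map independent of $\alpha$ with $f^2=1$, and $D(x;\nu)\equiv0$.
\item[(ii)] If it is not frozen, then $f_x=h_{yz}/h_{xy}$ and $D(x;\nu)\not\equiv0$.
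\item[(iii)] In both cases $D_c=c_yD_y$, where $c_y=\partial c/\partial y$, and $\sigma^*e=-e$.
\end{enumerate}
\end{lemma}

\prf (i) The maps $f(\,\cdot\,;\alpha)$ square to the identity by \eqref{dual}, and commute with each other by \eqref{cox}. There are at most four such maps in $PGL_2$, so $f$ does not depend on $\alpha$. Taking $dx=dz=0$ in \eqref{dK} gives $h_{yz}MD(x;\nu)=h_{xy}D(z;\nu)M$. At $\nu=\alpha$, the polynomial representative of $M$ has kernel $y$. So $D(x;\alpha)$ preserves the line $y$. As $y$ is arbitrary and $D$ is traceless, $D(x;\alpha)=0$.

(ii) The right-hand side of \eqref{dK} is zero, and $D_y\neq0$ because of the pole \eqref{polar}. Taking $dy=0$ gives $f_x=h_{yz}/h_{xy}$. Taking $dx=0$ then gives
\begin{equation}\label{tang}
D_z=f_xD_x+f_yD_y\,.
\end{equation}
Since $f_yD_y\ne0$, $D$ cannot vanish identically.

(iii) Equation \eqref{tang} holds trivially in the frozen case too. By Lemma~\ref{bulk}, applied at $\nu$ and at $\bar\nu$, we have $\sum_uQ_uD_u=0$. Compare this with the two partial derivatives of $Q(x,y,K(x)[y],f(x,y))=0$. We obtain $D_c=c_xD_x+c_yD_y$, and $c_xD_x=0$ in both cases.

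Finally, take residues at $\nu=\alpha$ using \eqref{polar}. For $D_y$ we get $(y-v)^2\partial_v/e(\alpha)$. For $D_c$ the pole comes from $H_c(\bar\nu)$. As $(K[y]-K[v])^2=K'(y)K'(v)(y-v)^2$, the residue is $-c_y(y-v)^2\partial_v/(\sigma^*e)(\alpha)$. Hence $\sigma^*e=-e$. \finprf

\subsection{Involutivity and independence}

Let both ends be of M\"obius type, with $d$ of them frozen. Fix general values of the frozen fields. The other $N=n-d$ fields are called {\em free}, and all differentials below are taken with respect to them. In particular $dK_\pm=0$.

The form \eqref{omega} is closed. It has rank $2\lfloor N/2\rfloor$, since its matrix is tridiagonal with nonzero off-diagonal entries. By Lemmas~\ref{bulk} and \ref{bdry}(ii), every move preserves it. By Lemma~\ref{bdry}(i), a frozen field takes at most two values along an orbit, so a nonconstant symmetric function of these values is a Casimir.

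\begin{proposition}\label{invol}
The functions $\Theta(\bx;\nu)$ are in involution with respect to $\omega$.
\end{proposition}

\prf Take $x_1$ as base vertex and define $D_u$ using $K_-$. For any vertex $u$ on or adjacent to the path, put $R_u=\tr(\T(\nu)D_u)$. If we instead define $D_u$ from the right end, then $K_-$ is replaced by $T(\bar\nu)^{-1}K_+T(\nu)=K_-\T(\nu)$, and $R_u$ is unchanged. So Lemma~\ref{bdry} applies at both ends. In particular $R_{x_j}=0$ for a frozen field, and $R(\nu)=\sum_jR_{x_j}\partial_{x_j}$ is a vector field in the free variables. By \eqref{mono} and \eqref{dPsi},
\[
d\tr\T(\nu)=\sum_j\frac{R_{x_{j+1}}dx_j-R_{x_j}dx_{j+1}}{h_{x_jx_{j+1}}}=-\iota_{R(\nu)}\omega\,.
\]
Let $v$ be joined to $x_j$ by an edge with parameter $\lambda$. By \eqref{dL}, $R_v$ is quadratic in $v$, so it defines $A_j(\lambda)\in sl_2$. The second identity of Lemma~\ref{bulk} says that the values $R_u$ solve the linearised quad equation. This means that the derivative of $L_j(\lambda)$ along $R(\nu)$ is $A_{j+1}L_j-L_jA_j$. Lemma~\ref{bdry}(iii) says that
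\[
A_1(\bar\lambda)K_-=K_-A_1(\lambda)\,,\qquad A_n(\bar\lambda)K_+=K_+A_n(\lambda)\,.
\]
Hence the derivative of $\T(\lambda)$ along $R(\nu)$ is $[A_1(\lambda),\T(\lambda)]$. Taking the trace gives $\omega(R(\lambda),R(\nu))=0$. \finprf

\begin{proposition}\label{indep}
For $n\ge2$, exactly $\lfloor N/2\rfloor$ of the functions $\Theta(\bx;\lambda)$ are independent as functions of the free fields.
\end{proposition}

\prf The upper bound follows from Proposition~\ref{invol}. The rank of a set of differentials is lower semicontinuous. So, after passing to normal order, it suffices to prove the lower bound when all parameters equal $a$. We use induction on $n$, and may assume that $N\ge2$.

Let $n\geq3$. The functions $\Theta(\bx;\,\cdot\,)$ lie in a finite-dimensional space of rational functions on $\CC$. Let $Y$ be the closure of the set they form. It is irreducible, and its dimension is the number we want. By Lemma~\ref{pole}, a general element of $Y$ has a pole of order $n-1$ at $a$.

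At least one of $x_1,x_3$ is free, so we may impose $x_3=x_1$. Then $L_2L_1$ is scalar, and $\Theta$ becomes the function of the strip $(x_3,\dots,x_n)$, whose pole has lower order. Thus $Y$ strictly contains the corresponding variety for the shorter strip. This gives $\dim Y\ge1$ for $n=3$, which is enough. For $n\ge4$ the shorter strip has $N-2$ free fields, and the induction hypothesis applies.

There remains the case $n=N=2$, with $\bx=(x,y)$. We must show that $\Theta$ is not constant in $\bx$. By \eqref{rank1}, its residue at $a$ is a nonzero constant times $(A/h_{xy})^2$, where, in homogeneous coordinates,
\[
A=\det\big(K_+\vec x,\ L(y,x;a,\bar a)K_-\vec y\,\big)\,.
\]
The second vector is linear in $x$ and represents $f_-(x,y;a)$. So, for fixed $y$, $A$ is the fixed point polynomial of the M\"obius map $G=K_+^{-1}\circ f_-(\,\cdot\,,y;a)$.

If $\Theta$ were constant, $A$ would be a constant multiple of $h_{xy}$, possibly zero. Then $G$ would preserve the vector field $H(y;a)$. By Lemma~\ref{bdry}(ii), $f_-(\,\cdot\,,y;a)$ maps $H(y;a)$ to $H(y;\bar a)$, so $K_+$ would do the same. This says that $D(y;a)=0$ at the right end, contradicting Lemma~\ref{bdry}(ii). \finprf

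\subsection{Proof of Theorem~\ref{main}(b) and (c) for M\"obius type}

Propositions~\ref{invol} and \ref{indep} give Liouville integrability with $g=\lfloor(n-d)/2\rfloor$. The frozen fields and $\Theta$ are constant on $O(\bx)$, so $\dim O(\bx)\le n-d-g\le g+1$. It remains to show that each $R(\lambda)$ is tangent to $O(\bx)$.

Let $P'$ lie near $P^*$, above $\lambda'=\lambda+\epsilon$, and mark its data \eqref{BT} by primes. Put $\hat\bx=B_{P'}B_P\bx\in O(\bx)$. The relation $bsbs=sbsb$ from the proof of Lemma~\ref{back}, applied to $(x_1,\dots,x_j)$, gives
\[
Q(x_j,v_j,v_j',w_j;\lambda,\lambda')=0\,,\qquad Q(w_j,\tilde v_j',\hat v_j,\hat x_j;\bar\lambda,\bar\lambda')=0\,.
\]
Here $\tilde v'_j$ belongs to the data of $P'$ at $B_P\bx$, and $\hat v_j$ to the data of $P$ at $B_{P'}\bx$. At $\epsilon=0$ they equal $c_j$ and $c_j'$, by the proof of Lemma~\ref{back}(ii).

By ${\cal D}_4$-symmetry, $\partial_{\lambda'}Q(x,v,v',x;\lambda,\lambda')|_{\lambda'=\lambda}$ is symmetric in $v,v'$. Differentiating the first identity in \eqref{disc} shows that for $v=v'$ it equals $\kappa(\lambda) e(\lambda)h(x,v;\lambda)$. So it equals $\kappa(\lambda) e(\lambda)h(x;v,v';\lambda)$, where $h(x;v,v';\lambda)$ is the polarisation of $h(x,v;\lambda)$ in $v$. Expanding the two quad equations to first order, and using $\sigma^*e=-e$, we find
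\[
\frac{d\hat x_j}{d\epsilon}\Big|_{\epsilon=0}=e(\lambda)\left(\frac{h(x_j;v_j,v_j';\lambda)}{v_j-v_j'}-\frac{h(x_j;c_j,c_j';\bar\lambda)}{c_j-c_j'}\right).
\]
The pairs $v_j,v_j'$ and $c_j,c_j'$ are the transported eigenlines of $\T(\lambda)$. So the two fractions are the two traces making up $R_{x_j}$, up to a common nonzero factor independent of $j$. Hence $R(\lambda)$ is tangent to $O(\bx)$, and $\dim O(\bx)\ge g$. \finprf

\section{Singular boundary equations}\label{sing}

We now show that a strip with a singular boundary equation is a strip of M\"obius type written in other variables. We write $\beta=\bar\alpha$. The equations A1 and A2 become Q1 and Q3($0$) after a M\"obius transformation on one sublattice, so we omit them.

\subsection{The list}

Put $\phi_\alpha x=x+\delta\alpha$ and $\eta_\alpha=\alpha$ for Q1($\delta$). Put $\phi_\alpha x=\alpha x$ and $\eta_\alpha=1-\alpha^2$ for Q3($0$). Both equations can be written as
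\begin{equation}\label{Qfact}
\eta_\beta(y-\phi_\alpha x)(c-\phi_\alpha z)=\eta_\alpha(y-\phi_\beta z)(c-\phi_\beta x)\,.
\end{equation}
We take H3($\delta$) in the form $\alpha(xy+cz)-\beta(xc+yz)+\delta(\alpha^2-\beta^2)=0$. Singular boundary equations were classified in \cite{SZ}, and we claim no novelty for the next proposition. We derive it in the form we need, to keep the proof self-contained.

\begin{proposition}\label{list}
Singular integrable boundary equations occur only for Q1($\delta$), Q3($0$) and H3($\delta\ne0$). For the first two, the equation and its dual are
\begin{equation}\label{pairQ}
y-\phi_\alpha x=t\,(y-\phi_\beta z)\,,\qquad x-\phi_\alpha y=-t\,(x-\phi_\beta c)\,,\qquad t^2=\eta_\alpha/\eta_\beta\,,
\end{equation}
up to the following symmetries: $\delta\to-\delta$ for Q1($\delta$); a constant M\"obius transformation of all fields for Q1($0$); and $\alpha\to1/\alpha$ and inversion of all fields for Q3($0$). For H3($\delta$) they are, in either order,
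\begin{equation}\label{pairH}
2y(\alpha x-\beta z)=\delta(\beta^2-\alpha^2)\,,\qquad 2xyc+\delta(\beta y+\alpha c)=0\,.
\end{equation}
\end{proposition}

\prf Let $d_f\ge1$ be the degree of $f$ in $y$, and let $d_K\ge1$ be the degree of $K$ in $x$. We take $K$ polynomial in $x$ with coprime entries. We begin with two general facts.

First, {\em the roots of $\det K(x;\nu)$ in $\PP^1$ do not depend on $\nu$}. Indeed, suppose that a root $x$ moved with $\nu$. Then $M(\nu)$ and $M(\bar\nu)$ would be invertible at this $x$ for general $y,\alpha$. By \eqref{bzc}, $K(z;\nu)$ would be singular for the general value $z=f(x,y;\alpha)$, which is false. Note also that neither $\alpha-\beta$ (for Q1, H2) nor $\alpha/\beta$ (for Q3, H3) is constant, since applying $\sigma$ would give $k(\alpha,\beta)=0$. So two finite roots cannot have difference $\alpha-\beta$, or ratio $\alpha/\beta$, respectively.

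Second, represent $z$ and $c$ by vectors $\vec z,\vec c$ of coprime forms in $(x,y)$, of bidegrees $(1,d_f)$ and $(d_K,1)$. Let $\Lambda(x,y)$ be the matrix of the map $z\mapsto c$ defined by $Q=0$. Then $\Lambda\vec z=\chi\vec c$ and $(\adj\Lambda)\vec c=\chi'\vec z$ for some forms $\chi,\chi'$. Hence
\begin{equation}\label{chi}
\chi\chi'=\pm k\,h_{xy}\,,\qquad\text{with $\chi$ of bidegree }(2-d_K,d_f)\,.
\end{equation}
This rules out Q2, Q3($\delta\ne0$) and Q4, for which $h$ is irreducible of bidegree $(2,2)$.

When $d_f=1$, we can solve for $y=Y(x,z)$, and then $c=Y(z,x)$ by \eqref{dual}. Up to a square factor, $\det K$ is the product of the determinants of the M\"obius maps $z\mapsto Y(x,z)$ and $z\mapsto Y(z,x)$. We call this product $\Delta(x)$. Its roots of odd order are roots of $\det K$.

\smallskip\noindent{\bf Q1 and Q3($0$).} Here $h\propto(y-\phi_\alpha x)(x-\phi_\alpha y)$. So $d_f=d_K=1$, and by symmetry we may take $\chi=y-\phi_\alpha x$. On $\chi=0$, equation \eqref{Qfact} holds for all $c$, so $y=\phi_\beta z$. The boundary equation is thus a trilinear form vanishing on the curve $\phi_\alpha x=y=\phi_\beta z$. It therefore reads
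\[
(y-\phi_\alpha x)\,\ell(z)=(y-\phi_\beta z)\,\ell_1(x)
\]
with affine-linear $\ell,\ell_1$. Inserting this and its version for $(z,c,x)$ into \eqref{Qfact} gives $\ell_1=t\ell$, with $t^2=\eta_\alpha/\eta_\beta$.

Put $\phi=\phi_\beta^{-1}\phi_\alpha$ and $m(x)=\ell(\phi x)-t\ell(x)$. Then $\Delta\propto\ell(x)^2m(x)m(\phi^{-1}x)$. By the first fact, the zero of $m$ in $\PP^1$ is fixed by $\phi$. Now $t$ differs from $1$ and from the slope of $\phi$, so this point is also the zero of $\ell$. It is the root of $\det K$, hence constant, and a symmetry moves it to $\infty$. Then $\ell$ is constant, and we obtain \eqref{pairQ}.

\smallskip\noindent{\bf H2 and H3($\delta\neq0$).} The irreducible factors of $h$ have bidegrees $(1,1)$, $(1,0)$ and $(0,1)$. So $d_f=1$ or $d_K=1$ by \eqref{chi}. Exchange the equation and its dual if necessary, so that $y=U(x,z)/V(x,z)$ with $U,V$ coprime and affine-linear in each variable. Let $\Delta'(y)$ be the determinant of $x\mapsto z$. The first fact applies to $\Delta$ or to $\Delta'$, according to the choice made.

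Let a superscript $*$ denote the exchange of $x$ and $z$. Then $Q=Ay+A^*c+C$, where, with $\varepsilon=\beta-\alpha$,
\[
\text{H2: }A=x-z+\varepsilon,\ \ C=\varepsilon(x+z+\alpha+\beta)\,;\qquad \text{H3: }A=\alpha x-\beta z,\ \ C=\delta(\alpha^2-\beta^2)\,.
\]
From $AUV^*+A^*U^*V+CVV^*=0$ we see that $V$ divides $AV^*$. There are three cases.
\begin{itemize}
\item If $V^*=-V$, then $V\propto x-z$ and $y+c$ is constant. This is of M\"obius type.
\item If $V=A$, then $U=-C/2+s(x-z)$ for some $s$ independent of the fields.
\item If $V^*=V$, then $AU+A^*U^*=-CV$. Comparing the coefficients of $x^2z$ and $x^2$ gives either $y=c$, which is of M\"obius type, or the second formula in each line below.
\end{itemize}
After shifting $x,z$ by one constant and $y$ by another in the case of H2, the remaining possibilities are
\[
\begin{aligned}
\text{H2:}&\quad y=-\frac{\varepsilon(x+z)}{2(x-z+\varepsilon)}\,,&\qquad y&=-\frac{4xz+\varepsilon(x-z)}{2(x+z)}\,;\\
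\text{H3:}&\quad y=\frac{s(x-z)-C/2}{\alpha x-\beta z}\,,&\qquad y&=-\delta\,\frac{\beta x+\alpha z+s(\alpha+\beta)}{2xz+s(x+z)}\,.
\end{aligned}
\]
For H2, both $\Delta$ and $\Delta'$ have the simple roots $\pm\varepsilon/2$, which is excluded. For H3 we find, in the two cases respectively,
\[
\begin{aligned}
\Delta'&\propto(\alpha y-s)(\beta y-s)\,,& \Delta&\propto\big(2sx+\delta\alpha(\alpha+\beta)\big)\big(2sx+\delta\beta(\alpha+\beta)\big)\,;\\
\Delta'&\propto(sy-\delta\alpha)(sy-\delta\beta)\,,& \Delta&\propto(x+s)^2\big(2\alpha x+s(\alpha+\beta)\big)\big(2\beta x+s(\alpha+\beta)\big)\,.
\end{aligned}
\]
If $s\ne0$, each has two simple roots with ratio $\alpha/\beta$. So $s=0$, which gives \eqref{pairH}.

\smallskip\noindent{\bf H1.} Write $u=x-z=(\alpha-\beta)/(y-c)$ as a reduced fraction $U/V$ in $x,y$. Since $z$ is M\"obius in $x$ and $c$ is M\"obius in $y$,
\[
U=p_2x^2+p_1x+(\alpha-\beta)q_2y+p_0\,,\qquad V=q_2y^2+q_1y+p_2x+q_0\,.
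\]
So $U-uV$ is the sum of a polynomial in $x$ and a polynomial in $y$. The leading coefficient of the first is independent of $u$, and that of the second is odd in $u$. By \eqref{dual}, the translation $(x,y)\mapsto(x-u,\,y-(\alpha-\beta)/u)$ maps the curve $U=uV$ to the curve $U=-uV$. Hence one of the two polynomials is constant. Then $u$ depends on only one of $x,y$, and the equation is of M\"obius type.

\smallskip\noindent{\bf H3($0$).} Put $u=z/x$, so that $c/y=(\beta u-\alpha)/(\alpha u-\beta)$. Write $u=U/V$ with coprime Laurent polynomials. After multiplication by a monomial, the $x$-exponents of $U$ lie in $\{0,-1\}$ and those of $V$ in $\{0,1\}$. The same holds for the $y$-exponents of $\beta U-\alpha V$ and $\alpha U-\beta V$. Hence
\[
U-uV=\big(p_1x^{-1}+p_2ux\big)+\big(q_1(\beta-\alpha u)y^{-1}+q_2(\alpha-\beta u)y\big)+p_0+q_0u\,.
\]
By \eqref{dual}, the substitution $(u,x,y)\mapsto(1/u,z,c)$ preserves this curve. It multiplies the first bracket by $1/u$ and the second by $-1/u$. So one bracket vanishes, and the equation is again of M\"obius type. \finprf

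\subsection{Proof of Theorem~\ref{main}(b) in the singular case}

Colour the vertices alternately black and white. On each edge joining a black $x$ to a white $y$, impose one of the Miura relations (cf.\ \cite{PTV,Atk})
\begin{align}
y-x-\delta\alpha&=\alpha'x'y'\,,&\alpha'^2&=\alpha\,,\label{M1}\\
\alpha x/y+\alpha'x'/y'&=1\,,&\alpha^2+\alpha'^2&=1\,.\label{M2}
\end{align}
By \eqref{Qfact}, the primed fields close up around a quadrilateral exactly when the unprimed fields solve Q1($\delta$) or Q3($0$), respectively. Eliminating the unprimed fields gives H3($2\delta$) or Q3($0$), respectively. We call this equation the {\em partner}. For H3($\delta$) we read \eqref{M1} backwards. We pass to a double cover of $\CC$ if necessary.

The first equation of \eqref{pairQ} becomes $z'=\pm x'$. After $\delta\to-\delta$, or after inversion of the fields, the second becomes $c'=\pm y'$. The pair \eqref{pairH} becomes $z'=x'$, or $c'=y'$ if the colours are exchanged. So every singular pair becomes a pair of M\"obius type for a partner. Boundary consistency is inherited, since $(s_1s_2)^4$ fixes $x_3'$ and the quantities $x'y'$, $x'/y'$ or $y'-x'$ on the edges. We call these quantities the {\em edge variables}.

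By Lemma~\ref{bdry}(iii), $\sigma$ reverses the form $e'$ of the partner. Put $u=\alpha$ for Q1, and $u=\alpha^2$ for H3 and Q3. Up to constants, the forms of the equation and of its possible partners are $du$ and $du/u$ for Q1 and H3. For Q3($0$) they are $du/u$, $du/(1-u)$ and $du/(u(1-u))$, the last coming from $\alpha\to1/\alpha$. In each case the ratio of two of them is a M\"obius function of $u$. So $\sigma$ can reverse only one, as otherwise $\bar u=u$ and $k(\alpha,\beta)=0$.

Consequently, if one end is singular then so is the other. One Miura relation serves both ends, unless the equation is Q1($0$) and the two ends require different M\"obius transformations. The Miura relation acts on the auxiliary variable $v$ by M\"obius maps which intertwine the Lax and boundary matrices. So the two systems have the same $\Theta$. There are three cases.

\smallskip\noindent{\bf Q1($0$), with different roots of $\det K_-$ and $\det K_+$.} Move the roots to $\infty$ and $0$ respectively, and colour $x_n$ black. As $\sigma$ reverses $d\alpha/\alpha$, the product $\alpha\beta$ is constant. We may therefore choose $\beta'=\mu/\alpha'$ in such a way that the right boundary equation reads $(y-x)/(\alpha'x)=(y-z)/(\beta'z)$. The relations \eqref{M1}, together with $x_n=x_n'$, define a birational map $\bx\mapsto\bx'$. It conjugates the moves to those of H3($0$), with the boundary equations
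\begin{equation}\label{conj}
z'=\pm x'\quad\text{(left)}\,,\qquad x'(1+\alpha'y')=z'(1+\beta'y')\quad\text{(right)}\,.
\end{equation}
The dual of the second is $1/y'+1/c'=-\alpha'-\beta'$. So Section~\ref{mob} applies, with $d=1$ and $g=\lfloor(n-1)/2\rfloor$.

\smallskip
In the other two cases, both systems induce the same map on the space $E$ of the $n-1$ edge variables. This space is the quotient of the primed phase space by a one-parameter group of translations or scalings. The group commutes with the moves, and preserves $\Theta$ and the form $\omega'$ given by \eqref{omega}. It suffices to construct the Casimirs and the two-form on $E$ and pull them back.

\smallskip\noindent{\bf The partner has $d'\ge1$ frozen ends.} Say $x_1'$ is frozen. The slice $x_1'=1$ is birational to $E$. A change of sign of $x_1'$ is undone by the group. So Section~\ref{mob} gives Liouville integrability, with $d=d'-1$ and $g=\lfloor(n-d')/2\rfloor$.

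\smallskip\noindent{\bf The partner has no frozen end.} Let $\xi$ generate the group. From the expressions for $h$, the form $\iota_\xi\omega'$ is a nonzero multiple of $d\log J$, where $J$ is a rational function of the edge variables. For example, $J=\prod_j h_{x_j'x_{j+1}'}^{(-1)^j}$ for H3. As $\Phi$ preserves $\xi$ and $\omega'$, it multiplies $J$ by a constant.

Now $\xi$ is tangent to the level sets of $\Theta$, and these are isotropic by Propositions~\ref{invol} and \ref{indep}. So $J$ is constant on their components. By Theorem~\ref{main}(a), $\Phi^2$ preserves $J$, and hence $J^2$ is an invariant of $\Phi$. On its level sets, $\omega'$ descends to $E$ and has rank $2\lfloor n/2\rfloor-2$. The functions $\Theta(\bx;\lambda)$ remain in involution, and exactly $\lfloor n/2\rfloor-1$ of them remain independent. Thus $d=1$ and $g=\lfloor n/2\rfloor-1$.

\smallskip
In all cases $2g\ge n-3$. This completes the proof of Theorem~\ref{main}. \finprf

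\section{Examples for the H1 and Q1($\delta=0$) equations}\label{ex}

\subsection{H1 with two different boundary equations}

Section 4.1 of \cite{CKZ} uses $\bar\alpha=2\mu-\alpha$, with $x+z=0$ on the left and $y(z-x)+\alpha-\mu=0$ on the right. The left end is frozen, and the dual on the right is $c=-y$. As $h$ is constant, the maps preserve
\[
x_1^2\qquad\text{and}\qquad \omega=\sum_{j=2}^{n-1}dx_j\wedge dx_{j+1}\,.
\]
The trace gives exactly $\lfloor(n-1)/2\rfloor$ further independent invariants, all in involution. The total is $\lfloor(n+1)/2\rfloor$, which is the number found in \cite{CKZ} by computer algebra for $n\le7$.

\subsection{Q1($\delta=0$) with multiplicative $\sigma$}

Section 4.2 of \cite{CKZ} writes the lattice parameter of Q1($0$) as $1/\alpha^2$ and takes $\bar\alpha=\mu^2/\alpha$. The boundary equations there are
\[
\alpha^2(x-y)+\mu^2(y-z)=0\,,\qquad \alpha^2(x-y)z+\mu^2(y-z)x=0\,.
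\]
Both are singular, with roots $\infty$ and $0$. So the system is birationally conjugate to \eqref{conj}, with the upper sign, and it has at least $\lfloor(n+1)/2\rfloor$ independent invariants. For $n=3$, the Casimir $x_1'$ is, up to sign,
\[
\frac{\alpha_1(x_1-x_2)\,x_3}{\alpha_2(x_2-x_3)}\,.
\]
It is not a function of the trace, which is invariant under scaling of the fields. Thus the three-dimensional map of \cite{CKZ} has a second invariant, and it is a Liouville integrable Poisson map before any reduction of dimension.

\section{Concluding remarks}\label{concl}

We have shown that the invariants of the double-row monodromy matrix, together with at most two Casimirs, make the open boundary reductions of the ABS equations completely integrable. The proofs in Sections~\ref{lin} and \ref{mob} use only consistency, duality and the identities \eqref{disc}. The explicit ABS list enters only for the singular boundary equations.

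Some questions remain. We have not identified the groups of Theorem~\ref{main}(a); we expect them to be closely related to generalised Jacobians of $\Sigma_\bx/\sigma$. Such an identification should lead to solutions in theta functions. Our count concerns the invariants generated by the trace, and does not exclude further invariants of a particular map $\Phi$. Finally, non-admissible parameter values and boundary equations without a dual lie outside our theorem.

\end{document}
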